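\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\cod}{cod}

\title{Bipartite-ness without smooth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\F$ be a family of bipartite graphs with Zarankiewicz number $z(n,\F)=O(n^\al)$, where $1<\al<2$. Jiang, Longbrake and Ma stated that, for quasi-smooth $\F$ and large odd $k$, every large $n$-vertex $\F\cup\{C_k\}$-free graph of minimum degree at least $\delta n^{\al-1}$ is bipartite. We show that this statement needs a connectivity hypothesis, and we prove a corrected version that needs no smoothness. If $G$ is a $2$-connected non-bipartite $\F$-free graph with $n$ vertices and large minimum degree $d$, and $D=d^{1/(\al-1)}$, then $G$ has cycles of all odd lengths from $O((n/D)\log\log d)$ to $\Omega(D)$. The factor $\log\log d$ disappears for quasi-smooth families, but it is necessary in general, even when $\F$ is a single graph.

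\medskip\noindent
Without a connectivity hypothesis, we show that minimum degree $\rho(n/6+o(n))^{\al-1}$ forces bipartite-ness for smooth families of relative density $\rho$. This is sharp, and improves the bound $\rho(2n/5+o(n))^{\al-1}$ of Allen, Keevash, Sudakov and Verstra\"ete. Finally, we show that the conjecture of Erd\H{o}s and Simonovits behind these results fails for a finite family with linear Tur\'an number.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\F$ be a family of graphs. A graph is {\it $\F$-free} if none of its subgraphs belongs to $\F$. The {\it Tur\'an number} $\ex(n,\F)$ is the largest size of an $\F$-free graph on $n$ vertices. Restricting to bipartite graphs gives the {\it Zarankiewicz number} $z(n,\F)$, and prescribing parts of sizes $m$ and $n$ gives $z(m,n,\F)$. For odd $k$, put $\C_k=\{C_3,C_5,\dots,C_k\}$. We quote the following conjecture in the form given in \cite{AKSV,JLM}.

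\begin{conjecture}[Erd\H{o}s--Simonovits \cite{ES}]\label{conj:ES}
For every finite family $\F$ there is an odd $k$ with $\ex(n,\F\cup\C_k)\sim z(n,\F)$.
\end{conjecture}

The case $\F=\{C_4\}$ was settled in \cite{ES}, and the cases $\{C_4,C_6,\dots,C_{2\ell}\}$ with $\ell\in\{2,3,5\}$ in \cite{KSV}. Later work relies on the following notions.

\begin{definition}[\cite{AKSV,JLM}]
Let $2>\al>\be\ge1$. A family $\F$ of bipartite graphs is {\it $(\al,\be)$-smooth} with relative density $\rho>0$ if $z(m,n,\F)=\rho mn^{\al-1}+O(n^\be)$ for $m\le n$. It is {\it $(\al,\be)$-quasi-smooth} if $\ex(n,\F)=\Omega(n^\al)$ and there are constants $\rho,C>0$ with
\begin{equation}\label{eq:qs}
z(m,n,\F)\le\rho mn^{\al-1}+Cn^\be\quad\text{for all }m\le n.
\end{equation}
\end{definition}

For example, $K_{2,t}$ with $t\ge2$ and $K_{3,3}$ are smooth. Allen, Keevash, Sudakov and Verstra\"ete proved Conjecture~\ref{conj:ES} for smooth families, together with a sparse analogue of the Andr\'asfai--Erd\H{o}s--S\'os theorem.

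\begin{theorem}[Allen--Keevash--Sudakov--Verstra\"ete \cite{AKSV}]\label{thm:AKSV}
Let $\F$ be $(\al,\be)$-smooth with relative density $\rho$. If $k$ is a large odd integer and $n$ is large in terms of $k$, then minimum degree $\rho(2n/5+o(n))^{\al-1}$ forces an $n$-vertex $\F\cup\{C_k\}$-free graph to be bipartite.
\end{theorem}

The main theorem of Jiang, Longbrake and Ma \cite[Theorem 1.6]{JLM} asserts that, for quasi-smooth $\F$, minimum degree $\delta n^{\al-1}$ is already enough, for any $\delta>0$ and all odd $k\ge k_0(\F,\delta)$. Their Theorem 1.8 asserts the same for $\F=\{C_{2\ell}\}$ and $\al=1+1/\ell$.

These statements need a correction. Take three disjoint incidence graphs of a projective plane, choose one vertex in each, and join the chosen vertices by a triangle. The resulting graph is $C_4$-free, has minimum degree more than $\sqrt{n/6}$, and has no odd cycle other than the triangle. This is a sparse version of an example of H\"aggkvist \cite{Hag}. The gap in \cite{JLM} is in the estimate of the set $W_0$: the vertex $u$ lies on every path of the family $\mathcal P$, and it may also lie on the path $Q$. (If all of $\C_k$ is forbidden, the statements are true and follow from the diameter bounds in \cite{JLM}.)

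In this paper, we prove a corrected theorem in which smoothness is not assumed, the degree may be much smaller than $n^{\al-1}$, and $k$ may grow with $n$. Logarithms are to base $2$. Given $\F$ and $\al$, put
\[
r(x)=\begin{cases}1&\text{if $\F$ satisfies \eqref{eq:qs} for some $1\le\be<\al$, or if $\F=\{C_{2\ell}\}$ and $\al=1+1/\ell$,}\\ \log\log x&\text{otherwise.}\end{cases}
\]
The following is our main result.

\begin{theorem}\label{thm:main}
Let $1<\al<2$ and let $\F$ be any family of bipartite graphs with $z(n,\F)=O(n^\al)$. There are constants $K$ and $d_0$ such that the following holds. Let $G$ be an $\F$-free graph with at most $n$ vertices and minimum degree at least $d\ge d_0$, and put $D=d^{1/(\al-1)}$. If $G$ is $2$-connected and non-bipartite, then $G$ contains $C_k$ for every odd $k$ with
\[
K\,r(d)\,\frac nD\le k\le\frac DK .
\]
More generally, this holds whenever some non-bipartite block of $G$ has a subgraph of minimum degree at least $d/2$.
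\end{theorem}

Sudakov and Verstra\"ete \cite{SV} found long intervals of even cycle lengths in $H$-free graphs and in graphs of given girth. Ma \cite{Ma} found long intervals of odd cycle lengths in $2$-connected non-bipartite graphs of given girth, and noted that $2$-connectivity is needed there. Theorem~\ref{thm:main} locates the interval as well, so it applies to a prescribed length $k$.

Our next theorem describes what happens when there are cut vertices. Let $d_\F(x)$ be the largest minimum degree of a bipartite $\F$-free graph with at most $x$ vertices.

\begin{theorem}\label{thm:structure}
Let $\F$ be as in Theorem~\ref{thm:main} and let $\delta>0$. There is a constant $K'$ such that the following holds for large $n$ and every odd $k$ with $K'r(n)\le k\le n/K'$. Let $G$ be an $\F\cup\{C_k\}$-free graph with at most $n$ vertices and minimum degree at least $\delta n^{\al-1}$.
\begin{enumerate}
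\item[(1)] Every vertex in a non-bipartite block of $G$ is a cut vertex of $G$, and these blocks have at most $K'$ edges in total. In particular, deleting at most $K'$ edges makes $G$ bipartite.
\item[(2)] If $\chi(G)\ge q\ge3$, then $G$ has minimum degree at most $d_\F(n/q)+1$.
\end{enumerate}
\end{theorem}

The bound in (2) is within $1$ of the truth whenever the members of $\F$ are $2$-connected, $K_q$ is $\F$-free and $k>q$. To see this, take $q$ disjoint graphs attaining $d_\F(n/q)$ and join one vertex from each by a clique. For $q=3$ we obtain the optimal form of Theorem~\ref{thm:AKSV}.

\begin{corollary}\label{cor:six}
Let $\F$ satisfy \eqref{eq:qs}, where $2>\al>\be\ge1$. There is $k_0$ such that, for large $n$ and odd $k$ with $k_0\le k\le n/k_0$, every $n$-vertex $\F\cup\{C_k\}$-free graph of minimum degree at least
\[\rho(n/6)^{\al-1}+(C+2)n^{\be-1}\]
is bipartite. If $\F$ is smooth with relative density $\rho$ and its members are $2$-connected, then $1/6$ cannot be replaced by a smaller constant.
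\end{corollary}

The dense counterparts of Corollary~\ref{cor:six} and Theorem~\ref{thm:structure}(2), in which only $C_k$ is forbidden, are due to Yuan and Peng \cite{YP} and to Yan, Peng and Yuan \cite{YPY}.

One would like to take $r=1$ for every family. This is impossible, and Theorem~\ref{thm:main} has the right order of magnitude.

\begin{theorem}\label{thm:loglog}
There is a bipartite graph $F^*$ with $\ex(n,F^*)=\Theta(n^{3/2})$ and the following property. For infinitely many $d$ and every integer $t\ge1$, there is a $2$-connected non-bipartite $F^*$-free graph with at most $4td^2$ vertices, minimum degree at least $d$, and no odd cycle shorter than $t\log\log d$.
\end{theorem}

Here $D=d^2$, so the lower limit on $k$ in Theorem~\ref{thm:main} is sharp up to a constant factor at every value of $n/D\ge4$. The case $t=1$ shows that the upper limit is sharp as well, since that graph has only $O(D)$ vertices.

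We return to Conjecture~\ref{conj:ES}. If $k$ may grow slowly, then its conclusion holds without any smoothness, and a single odd cycle suffices.

\begin{corollary}\label{cor:ES}
Let $\F$ be a family of bipartite graphs with $z(n,\F)=\Theta(n^\al)$, where $1<\al<2$. If $k=k(n)$ is odd, $k/r(n)\to\infty$ and $k=o(n)$, then $\ex(n,\F\cup\{C_k\})\sim z(n,\F)$.
\end{corollary}

On the other hand, the conjecture is false as stated.

\begin{theorem}\label{thm:ES}
There is a finite family $\F$ of bipartite graphs such that $z(n,\F)\le 3n/2$ for all $n$, while for every odd $k$,
\[\ex(n,\F\cup\C_k)\ge\Big(\frac32+\frac1{6k}\Big)n-O_k(1).\]
\end{theorem}

This family contains forests. We do not settle the conjecture for families without forests.

The paper is organized as follows. Section~\ref{sec:lemmas} collects some general lemmas, and Section~\ref{sec:paths} gives a lemma on paths of prescribed length. Theorems~\ref{thm:main} and~\ref{thm:structure} and their corollaries are proved in Section~\ref{sec:main}. Theorems~\ref{thm:loglog} and~\ref{thm:ES} are proved in Sections~\ref{sec:loglog} and~\ref{sec:ES}, and Section~\ref{sec:conclusion} contains concluding remarks.

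\section{Some general lemmas}\label{sec:lemmas}

In Sections~\ref{sec:lemmas}--\ref{sec:main} we fix $\F$ and $\al$ as in Theorem~\ref{thm:main}, and a constant $\rho_1>0$ with $z(m,\F)\le\rho_1m^\al$ for all $m$. We assume that $d$ is large, and write $D=d^{1/(\al-1)}$ and $\eta=10^{-4}$. We use two standard facts. Every graph has a spanning bipartite subgraph retaining at least half of each degree. Every nonempty graph $H$ with $e(H)\ge\gamma|H|$ has a subgraph of minimum degree at least $\gamma$.

The first lemma extends the ball-growing arguments of \cite{AKSV,JLM}.

\begin{lemma}\label{lem:ball}
There are constants $\eps,A>0$ such that $s=\lfloor\eps D\rfloor$ and $R=\lceil A\,r(d)\rceil$ have the following properties.
\begin{enumerate}
\item[(1)] An $\F$-free graph with $m$ vertices, $1\le m\le8s$, has fewer than $\eta dm$ edges.
\item[(2)] In an $\F$-free graph of minimum degree at least $\eta d$, every ball of radius $R$ has at least $4s$ vertices.
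\end{enumerate}
\end{lemma}
\begin{proof}
The graph in (1) has at most $2\rho_1m^\al\le2\rho_1(8\eps)^{\al-1}dm$ edges, so (1) holds for small $\eps$.

For (2), pass to a spanning bipartite subgraph of minimum degree at least $d'=\eta d/2$. Let $B_i$ be its ball of radius $i$ about a given vertex, and let $b_i=|B_i|$. It suffices to show that $b_i=\Omega(D)$ for some $i=O(r(d))$.

All edges meeting $B_i$ lie inside $B_{i+1}$, so $d'b_i/2\le\rho_1b_{i+1}^\al$. With $D_1=(d'/2\rho_1)^{1/(\al-1)}$, this says that $b_i/D_1\le(b_{i+1}/D_1)^\al$. Since $b_0=1$, induction gives $b_i/D_1\ge D_1^{-\al^{-i}}$. The right side is at least $1/2$ once $\al^i\ge\log D_1$, which happens for some $i=O(\log\log d)$.

Now suppose that \eqref{eq:qs} holds, and put $D_2=(d'/4\rho)^{1/(\al-1)}$. Apply \eqref{eq:qs} to each of the two colour classes of $B_i$ and its neighbourhood. If $b_{i+1}\le D_2$, we get
\[d'b_i\le2\rho b_ib_{i+1}^{\al-1}+2Cb_{i+1}^\be\le d'b_i/2+2CD_2^{\be-1}b_{i+1}.\]
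Hence $b_{i+1}\ge(\rho/C)D_2^{\al-\be}b_i\ge D_2^{(\al-\be)/2}b_i$. It follows that $b_i>D_2$ for $i=\lceil2/(\al-\be)\rceil+1$.

Finally, if $\F=\{C_{2\ell}\}$, we use \cite[Lemma 3.2(1)]{JLM}, which is unaffected by the gap described above. It says that in a bipartite $C_{2\ell}$-free graph of minimum degree at least $d'$, every ball of radius $\ell$ has at least $(d'/4\ell)^\ell$ vertices.
\end{proof}

We keep this meaning of $s$ and $R$ until the end of Section~\ref{sec:main}. An {\it $X,Y$-path} is a path that meets $X$ only in its first vertex and $Y$ only in its last.

\begin{lemma}\label{lem:short}
Let $G$ be an $\F$-free graph with at most $n$ vertices and minimum degree at least $d$.
\begin{enumerate}
\item[(1)] Every non-bipartite block of $G$ contains an odd cycle of length at most $3Rn/s$.
\item[(2)] Let $X,Y$ be disjoint vertex sets. If $G$ has two disjoint $X,Y$-paths, then it has two such paths with at most $5Rn/s$ vertices in total.
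\end{enumerate}
\end{lemma}
\begin{proof}
(1) Vertices spaced $2R+1$ apart on a shortest path have disjoint balls of radius $R$. By Lemma~\ref{lem:ball}(2), a shortest path therefore has length at most $(2R+1)n/4s\le Rn/s$. A shortest path between two vertices of a block stays in that block, and a non-bipartite graph of diameter $h$ has an odd cycle of length at most $2h+1$. Since $n\ge4s$, the claim follows.

(2) Choose disjoint $X,Y$-paths $P_1=x_0\cdots x_a$ and $P_2=y_0\cdots y_b$ for which $U=V(P_1)\cup V(P_2)$ is as small as possible. By minimality, a path from $x_i$ to $x_j$ with no interior vertex in $U$ has length at least $|i-j|$, and likewise for $P_2$. Thus both paths are induced, and each vertex outside $U$ has at most three neighbours on each of them. So $G-U$, if nonempty, has minimum degree at least $d-6$.

Suppose that $x_iy_j$ and $x_{i'}y_{j'}$ are edges with $i+j=i'+j'$ and $i'\ge i+2$. Then $x_0\cdots x_iy_j\cdots y_b$ and $y_0\cdots y_{j'}x_{i'}\cdots x_a$ are disjoint $X,Y$-paths inside $U\setminus\{x_{i+1}\}$, a contradiction. Hence each value of $i+j$ accounts for at most two edges between $P_1$ and $P_2$, and $e(G[U])<3|U|$. At most $6|U|/d\le|U|/2$ vertices of $U$ can therefore have all their neighbours in $U$.

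Let $I$ be the set of vertices of $P_1$ with a neighbour outside $U$. Select at least $|I|/(2R+3)$ of them, pairwise at least $2R+3$ apart along $P_1$. For each one, take the ball of radius $R$ in $G-U$ about one of its neighbours. These balls are disjoint, as otherwise $P_1$ could be shortened, and each has at least $4s$ vertices. So $|I|\le(2R+3)n/4s$. The same bound holds for $P_2$, whence $|U|\le(2R+3)n/s\le5Rn/s$.
\end{proof}

\section{A lemma on paths of prescribed length}\label{sec:paths}

In this section we find a subgraph in which any two vertices are joined by paths of all lengths of the right parity in a long interval. We first extract a well-connected subgraph. The argument is a variant of those of Mader \cite{Mader} and of Koml\'os and Szemer\'edi \cite{KS}.

\begin{lemma}\label{lem:expander}
Let $H_0$ be a nonempty $\F$-free graph with at most $n$ vertices and $e(H_0)\ge(d/10)|H_0|$. Then $H_0$ has a subgraph $H$ of minimum degree at least $d/20$ with the following property. If $|W|\le s/2$ and $X,Y\subseteq V(H)\setminus W$ each have at least $4s$ vertices, then $X$ and $Y$ are at distance at most $40\sqrt{n/s}$ in $H-W$.
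\end{lemma}
\begin{proof}
Let $f(x)=x-\sqrt{sx}$. Among the subgraphs $H$ of $H_0$ with $|H|\ge4s$ and $e(H)>(d/10)f(|H|)$, choose one of least order $v$. The graph $H_0$ qualifies by Lemma~\ref{lem:ball}(1). Since $f(v)\ge v/2$, the same lemma gives $v>8s$. By minimality, every degree in $H$ exceeds $(d/10)(f(v)-f(v-1))\ge d/20$.

Suppose that $V_1,V_2$ are proper subsets of $V(H)$ which cover $V(H)$, and that every edge lies inside one of them. Let their sizes be $a$ and $b$, and suppose that $4s\le a\le b$. Minimality gives $f(v)<f(a)+f(b)$, so
\begin{equation}\label{eq:sep}
|V_1\cap V_2|=a+b-v>\sqrt s\,\big(\sqrt a+\sqrt b-\sqrt{a+b}\big)\ge\tfrac12\sqrt{sa}.
\end{equation}

Let $X_i$ and $Y_i$ be the sets of vertices within distance $i$ of $X$ and of $Y$ in $H-W$. Suppose that the distance between $X$ and $Y$ exceeds $2i+1$, and say $|X_i|\le|Y_i|$. The set $X_{i+1}\cup W$ contains $X_i$ and misses $Y_i$, while $V(H)\setminus X_i$ contains $Y_i$ and misses $X_i$. Applying \eqref{eq:sep} to these two sets gives
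\[|X_{i+1}|-|X_i|\ge\tfrac12\sqrt{s|X_i|}-s/2\ge\tfrac14\sqrt{s|X_i|}.\]
Thus $\sqrt{|X_i|/s}+\sqrt{|Y_i|/s}$ increases by at least $1/9$ at this step. It never exceeds $2\sqrt{n/s}$, so there are at most $18\sqrt{n/s}$ such steps. The distance is therefore at most $36\sqrt{n/s}+1\le40\sqrt{n/s}$.
\end{proof}

The next proof combines a breadth-first search tree with a long path between two of its levels, as in \cite{SV}, and uses a random splitting, as in \cite{JLM}.

\begin{lemma}\label{lem:paths}
In Lemma~\ref{lem:expander}, suppose also that $H_0$ is bipartite and $n\le10^{-5}s^2$. Put $M=2R+40\sqrt{n/s}$. Let $x,y$ be distinct vertices of $H$, and let $\ell$ be an integer with $2M<\ell\le s/4$ that is even if and only if $x,y$ lie in the same class. Then $H$ has a path of length exactly $\ell$ from $y$ to $x$.
\end{lemma}
\begin{proof}
As $R=O(\log\log d)$, we have $M^2\le8R^2+3200n/s\le s/8$. Since $n$ is at most a fixed power of $d$, Chernoff's inequality gives a partition $V(H)=V'\cup V''$ in which every vertex has at least $d/60$ neighbours in each part.

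Let $H_1$ be the subgraph of $H$ induced by $(V'\cup\{x\})\setminus\{y\}$. It has minimum degree at least $d/64$. Let $L_i$ and $B_i$ be the sets of vertices at distance exactly $i$ and at most $i$ from $x$ in $H_1$. Since $|B_R|\ge4s$, there is some $p\le R+\log(n/s)\le M$ with $|B_{p+1}|\le2|B_p|$. Then $B_{p+1}$ spans at least $(d/128)|B_p|\ge(d/256)|B_{p+1}|$ edges, each joining two consecutive levels. By averaging, for some $i\le p$ the graph between $L_i$ and $L_{i+1}$ has a subgraph $J$ of minimum degree at least $d/512$. Clearly $i\ge1$, and $|J|>8s$ by Lemma~\ref{lem:ball}(1).

We claim that $J$ has a path with more than $s$ vertices. Following \cite{BKS}, run a depth-first search on $J$ and stop when exactly $s$ vertices have been fully explored. All neighbours of these vertices are fully explored or on the stack, and the stack is a path. If the stack had at most $s$ vertices, then at most $2s$ vertices would span at least $sd/1024>2\eta ds$ edges. This contradicts Lemma~\ref{lem:ball}(1) and proves the claim.

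So $J$ contains a path $w_0w_1\cdots w_\ell$ with $w_j\in L_i$ for all even $j$. For even $j$, let $T_j$ be a path of length $i$ in $H_1$ from $w_j$ to $x$. Its vertices other than $w_j$ lie in $B_{i-1}$. Let $W$ consist of $w_1,\dots,w_\ell$ and the vertices of all $T_j$ with $j$ even and $\ell-2M\le j\le\ell$. Then
\[|W|\le\ell+M(M+1)\le s/2,\qquad W\subseteq V'\cup\{x\},\qquad y,w_0\notin W.\]

The subgraph $H_2$ induced by $(V''\cup\{y,w_0\})\setminus\{x\}$ avoids $W$ and has minimum degree at least $d/64$. Its balls of radius $R$ about $y$ and about $w_0$ each have at least $4s$ vertices. By Lemma~\ref{lem:expander}, $H-W$ has a path $Q$ from $y$ to $w_0$ of some length $q\le M$.

Put $j=\ell-q-i$, so that $\ell-2M\le j\le\ell$. There is a walk of length $q+i$ from $y$ to $x$ in the bipartite graph $H$, so $j$ is even. Now $Q$, followed by $w_0\cdots w_j$ and then by $T_j$, is a path of length $q+j+i=\ell$ from $y$ to $x$.
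\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:structure}}\label{sec:main}

We begin with an outline. We take a short odd cycle and, disjoint from it, a subgraph $H$ as in Lemma~\ref{lem:paths}. Two short disjoint paths link the cycle to $H$; this is where connectivity is used. As in \cite{Ma}, the two arcs of the odd cycle allow us to choose the parity. Lemma~\ref{lem:paths} then supplies the missing length inside $H$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By taking $K$ large, we may assume that $100Rn/s\le k\le s/1000$. In particular $n\le10^{-5}s^2$. Let $\Gamma$ be a non-bipartite block of $G$ with a subgraph $\Gamma_0$ of minimum degree at least $d/2$.

Let $Z$ be a shortest odd cycle in $\Gamma$. It is induced, and $|Z|\le3Rn/s$ by Lemma~\ref{lem:short}(1). A vertex of $\Gamma$ outside $Z$ has at most three neighbours on $Z$. Indeed, four or more neighbours would cut $Z$ into arcs, one of them of odd length at most $|Z|-3$, and this would give a shorter odd cycle. So $\Gamma_0-V(Z)$ is nonempty and has minimum degree at least $d/2-3$. It has a bipartite subgraph $H_0$ with $e(H_0)\ge(d/10)|H_0|>0$. Let $H\subseteq H_0$ be given by Lemma~\ref{lem:expander}.

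Since $\Gamma$ is $2$-connected, Menger's theorem gives two disjoint $V(Z),V(H)$-paths. By Lemma~\ref{lem:short}(2) we may take them to have at most $5Rn/s$ vertices in total. Let $x,y$ be their ends in $H$. Adding either of the two arcs of $Z$ between their other ends gives a path from $x$ to $y$. These two paths have lengths of opposite parities, both at most $8Rn/s$, and have no interior vertex in $H$.

Choose the one whose length $p$ makes $\ell=k-p$ even if and only if $x,y$ lie in the same class of $H$. Then
\[2M\le84Rn/s<\ell\le s/4.\]
Lemma~\ref{lem:paths} gives a path of length $\ell$ from $y$ to $x$ in $H$, and this completes a copy of $C_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $d=\delta n^{\al-1}$. Then $D=\delta^{1/(\al-1)}n$, so $n/s$ is bounded in terms of $\F$ and $\delta$. If $K'$ is large, then $k$ lies in the range of Theorem~\ref{thm:main}.

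An {\it end-block} is a block containing at most one cut vertex. The non-cut vertices of an end-block induce a graph of minimum degree at least $d-1$, so there are more than $8s$ of them by Lemma~\ref{lem:ball}(1). Hence $G$ has at most $n/8s$ end-blocks.

Let $\Gamma$ be a block. For each cut vertex $v$ of $G$ lying in $\Gamma$, let $G_v$ be the component of $G-E(\Gamma)$ containing $v$. The graphs $G_v$ are pairwise disjoint, and each contains an end-block of $G$. So $\Gamma$ contains at most $n/8s$ cut vertices. If $\Gamma$ has any other vertices, then they induce a graph of minimum degree at least $d-n/8s\ge d/2$, and $\Gamma$ is bipartite by Theorem~\ref{thm:main}.

A non-bipartite block $\Gamma$ therefore consists of cut vertices, and is a node of degree $|\Gamma|\ge3$ in the block--cut vertex forest. In any forest, the degrees that are at least $3$ sum to at most three times the number of leaves. Thus the orders of the non-bipartite blocks sum to at most $3n/8s$, which proves (1).

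If $\chi(G)\ge q\ge3$, then some block $\Gamma$ has $\chi(\Gamma)\ge q$. It has at least $q$ vertices, all of them cut vertices, so some $G_v$ has at most $n/q$ vertices. An end-block inside this $G_v$ is bipartite by (1). Deleting its cut vertex leaves a bipartite $\F$-free graph in which every vertex has lost at most one of its neighbours in $G$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
Consider a bipartite $\F$-free graph with parts of sizes $a\le b$, where $a+b\le x$. By \eqref{eq:qs}, its minimum degree is at most $\rho ab^{\al-2}+Cb^{\be-1}\le\rho(x/2)^{\al-1}+Cx^{\be-1}$. The first assertion now follows from Theorem~\ref{thm:structure}(2) with $q=3$ and $\delta=\rho6^{1-\al}$.

For the second, the construction after Theorem~\ref{thm:structure} shows that it is enough to prove $d_\F(2m)\ge(1-o(1))\Delta$, where $\Delta=\rho m^{\al-1}$. Fix a small $\theta>0$ and take an extremal $m$ by $m$ bipartite $\F$-free graph. If $t$ vertices on one side have degree below $(1-\theta)\Delta$, then smoothness gives
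\[m\Delta-O(m^\be)\le t(1-\theta)\Delta+(m-t)\Delta+O(m^\be),\]
so $t=o(m)$. Delete the $t_0=o(m)$ such vertices from both sides. Then, as long as possible, delete a vertex of current degree below $(1-2\theta)\Delta$. Each vertex deleted in this second phase has more than $\theta\Delta$ neighbours among the vertices deleted before it. If this phase lasted $t_0+1$ steps, we would have $(t_0+1)\theta\Delta\le\rho_1(2t_0+1)^\al$, which is false for large $m$. So a nonempty graph of minimum degree at least $(1-2\theta)\Delta$ remains.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ES}]
Fix $\delta>0$. From an $n$-vertex $\F\cup\{C_k\}$-free graph, repeatedly remove a vertex of degree less than $\delta n^{\al-1}$. This loses at most $\delta n^\al$ edges. For large $n$, Theorem~\ref{thm:structure}(1) makes what remains bipartite at the cost of $K'$ more edges. So
\[z(n,\F)\le\ex(n,\F\cup\{C_k\})\le z(n,\F)+\delta n^\al+K',\]
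and $\delta$ is arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{thm:loglog}}\label{sec:loglog}

Let $T$ be the rooted tree of depth $6$ in which every node of depth less than $6$ has three children, and let $N=|T|$. Form $T[2]$ by replacing each node with a pair of vertices and each edge with a $K_{2,2}$. Call a vertex of $T[2]$ {\it even} if its node has even depth. The graph $F^*$ is obtained from $T[2]$ by adding a vertex $v^*$ and joining it to every even vertex by a path of length two, using a new middle vertex each time. It is bipartite and $2$-connected, and $|F^*|\le4N+1$.

We first determine the order of its Tur\'an number. The random embedding of $T[2]$ below follows Grzesik, Janzer and Nagy \cite{GJN}. The additional work is to keep all even vertices close to a single vertex.

\begin{lemma}\label{lem:exF}
$\ex(n,F^*)=\Theta(n^{3/2})$.
\end{lemma}
\begin{proof}
The lower bound holds because $C_4\subseteq F^*$. Put $\tau=10N^2$ and let $\lambda$ be large in terms of $\tau$. For the upper bound it suffices to find $F^*$ in any $n$-vertex bipartite graph $G$ with at least $dn$ edges, where $d=\lambda\sqrt n$.

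An ordered pair of distinct vertices is {\it heavy} if they have at least $\tau$ common neighbours in $G$. A {\it cherry} at $x$ is a triple $(y,x,y')$ with $y,y'\in N(x)$, possibly equal. It is {\it light} if $(y,y')$ is not heavy. There are at most $\tau n^2$ light cherries.

Repeatedly delete a vertex $x$ if its current degree is less than $d/2$, or if at least half of the current cherries at $x$ are light. (Heaviness always refers to the original graph.) Deletions of vertices of degree less than $d/2$ remove fewer than $dn/2$ edges. Any other deletion, of a vertex of degree $g\ge d/2$, destroys at least $gd/4$ light cherries. These deletions therefore remove at most $4\tau n^2/d<dn/2$ edges. So a nonempty graph $G_1$ remains. It has minimum degree at least $d/2$, and at each vertex fewer than half of the cherries are light.

Choose $v\in V(G_1)$ for which $S=\{x\in V(G_1):(v,x)\text{ is heavy}\}$ is largest, and let $\sigma=|S|$. Then $\sigma\ge1$, and $G_1$ contains at most $n\sigma$ heavy pairs. Let $Y$ be the class of $G_1$ not containing $v$, and let $G'=G_1[S,Y]$. Write $\cod(a,b)$ for the number of common neighbours of $a$ and $b$ in $G'$, allowing $a=b$. Put
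\[P=\sum_{y,y'\in Y}\cod(y,y')=\sum_{x\in S}d_{G_1}(x)^2,\qquad Z=\sum_{y,y'\in Y}\cod(y,y')^2=\sum_{x,x'\in S}\cod(x,x')^2.\]
The two expressions for $Z$ agree because both count the closed $4$-walks in $G'$ that start in $Y$. We have $P\ge\lambda^2n\sigma/4$, and heavy pairs contribute at least $P/2$ to $P$. By the Cauchy--Schwarz inequality,
\[Z\ge\frac{P^2}{4n\sigma}\ge\frac{\lambda^2P}{16}.\]
Pairs with $\cod<\tau$ contribute at most $\tau P$ to the first expression for $Z$. To the second they contribute at most $\tau^2\sigma^2\le4\tau^2P/\lambda^2\le\tau P$. In both cases this is at most $16\tau Z/\lambda^2$.

Add an auxiliary parent above the root of $T$, and assign to it a random pair $(y,y')\in Y^2$, chosen with probability $\cod(y,y')^2/Z$. Going down the tree, assign to each node two independent uniformly random common neighbours in $G'$ of its parent's pair. By induction, the pairs of a parent and a child form a uniformly random closed $4$-walk. So at each node the pair $(a,b)$ appears with probability $\cod(a,b)^2/Z$, in $S^2$ at even depths of $T$ and in $Y^2$ at odd depths.

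The probability that some pair has $\cod<\tau$ is at most $16(N+1)\tau/\lambda^2<1/2$. A vertex chosen from at least $\tau$ candidates repeats an earlier vertex of the embedding with probability at most $2N/\tau$, and we choose $2N$ vertices. As $4N^2/\tau<1/2$, with positive probability we obtain a copy of $T[2]$ in $G'$ whose even vertices lie in $S$.

This copy avoids $v$, because $v\notin S\cup Y$. Each even vertex has at least $\tau\ge|F^*|$ common neighbours with $v$ in $G$. So we can choose the middle vertices greedily and obtain $F^*$.
\end{proof}

Next we build an $F^*$-free graph of large minimum degree with many levels.

\begin{lemma}\label{lem:layers}
Let $L\ge1$ and $\Delta=2^{2^L}$. There is a $2$-connected $F^*$-free graph $G_L$ with fewer than $\Delta^2$ vertices and minimum degree at least $\Delta/2$, whose vertex set splits into nonempty levels $V_0,\dots,V_L$ such that every edge joins consecutive levels.
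\end{lemma}
\begin{proof}
Let $|V_i|=\Delta^2\,2^{-2^{L-i}}$, so that $\sum_i|V_i|<\Delta^2$. For $i<L$ put $Q_i=\Delta\,2^{-2^{L-i-1}}$. This is a power of $2$, and
\[|V_i|=Q_i^2,\qquad|V_{i+1}|=\Delta Q_i,\qquad\Delta/Q_i\le Q_i.\]
Choose $A_i\subseteq\mathbb F_{Q_i}$ with $0\in A_i$ and $|A_i|=\Delta/Q_i$. To define the edges between $V_i$ and $V_{i+1}$, identify $V_i$ with $\mathbb F_{Q_i}^2$. Identify $V_{i+1}$ with the set of the $\Delta Q_i$ polynomials $aX^2+bX+c$ with $a\in A_i$ and $b,c\in\mathbb F_{Q_i}$. Join each polynomial to the $Q_i$ points on its graph. The identifications used for different values of $i$ are arbitrary and unrelated.

Each vertex of $V_i$ with $i<L$ has $\Delta$ neighbours in $V_{i+1}$, and each vertex of $V_L$ has $Q_{L-1}=\Delta/2$ neighbours. The points and the polynomials with $a=0$ form a connected regular bipartite graph of degree at least $2$, and such a graph is $2$-connected. Every other polynomial has at least two neighbours in it. So $G_L[V_i\cup V_{i+1}]$ is $2$-connected for each $i$, and hence so is $G_L$.

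Distinct polynomials of degree at most two agree in at most two places. Therefore
\begin{equation}\label{eq:down}
\text{two vertices on the same level have at most two common neighbours on the level below.}
\end{equation}
Suppose that $G_L$ contains $F^*$. Consider a non-leaf node of $T$, and let $h$ be the lower of the levels of its two vertices. These vertices have common neighbours, so their levels are either $h,h$ or $h,h+2$. In the first case, \eqref{eq:down} shows that one of the three child pairs lies entirely on level $h+1$. In the second case all three do.

Starting from the root and repeating this six times, we find two even vertices whose levels differ by $6$. Both are within distance $2$ of $v^*$, so their levels differ by at most $4$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
Let $L>|F^*|$ and $d=\Delta/2$, so that $L\ge\log\log d$. Arrange $t$ disjoint copies of $G_L$ cyclically. Add an edge from a vertex on level $L$ of each copy to a vertex on level $0$ of the next. If $t(L+1)$ is even, move the end of one new edge from level $0$ to level $1$.

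The resulting graph is $2$-connected, has at most $4td^2$ vertices, and has minimum degree at least $d$. A cycle through one new edge uses all of them and crosses every copy. It is therefore odd and has length at least $t(L+1)-1\ge tL$. Such cycles exist, and all other cycles are even. Finally, $F^*$ is $2$-connected and has fewer than $L$ vertices, so a copy of $F^*$ cannot use a new edge. Lemmas~\ref{lem:exF} and~\ref{lem:layers} complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:ES}}\label{sec:ES}

\begin{proof}[Proof of Theorem~\ref{thm:ES}]
Let $B$ be $K_{3,3}$ with one edge removed. Its two vertices of degree $2$ are its {\it terminals}. They lie in opposite classes and are at distance $3$. Fix a vertex $o$. A {\it petal of length $j$} consists of $j$ disjoint copies of $B$, called {\it beads}, and $j+1$ further edges, called {\it links}. The links join a terminal of each bead to a terminal of the next, and join the two remaining terminals to $o$, so that each terminal meets exactly one link.

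Let $\M$ be the infinite graph made of infinitely many petals of every length, disjoint apart from $o$. Every vertex of $\M$ other than $o$ has degree $3$. Let $\F$ consist of all bipartite graphs with at most $100$ vertices that are not subgraphs of $\M$.

For the lower bound, take $\lfloor(n-1)/6k\rfloor$ petals of length $k$ and add isolated vertices. This is a subgraph of $\M$, so it is $\F$-free. Each petal has $9k+1$ edges and $6k$ vertices other than $o$. An odd cycle must pass through $o$ and traverse a whole petal, so it has length at least $4k+1$. This gives the stated bound on $\ex(n,\F\cup\C_k)$.

Now let $G$ be an $n$-vertex $\F$-free bipartite graph with classes $X,Y$. If all degrees are at most $3$, then $e(G)\le3n/2$. So assume that $u\in Y$ has degree at least $4$. Every induced subgraph of $G$ on at most $100$ vertices has an embedding $\phi$ into $\M$. We always include $u$ and four of its neighbours in the subgraph, which forces $\phi(u)=o$. It follows that every vertex other than $u$ has degree at most $3$. Call a vertex {\it deficient} if it has degree at most $2$. It suffices to find $d_G(u)$ deficient vertices, since the degree sum is then at most $3(n-1)$.

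Call an edge $e=yx$, with $y\in Y$ and $x\in X$, an {\it entry} if either $y=u$, or $y$ lies in a copy of $B$ in $G-u$ that does not contain $e$. Let $S_e$ be the set of vertices within distance $3$ of $x$ in $(G-u)-e$. When discussing an entry $e$, we include in the embedded subgraph the set $S_e$, all its neighbours, and the copy of $B$ at $y$ if $y\ne u$. This takes at most $37$ vertices, so we can embed two entries at once.

Since $B$ is $2$-connected, any copy of $B$ in $G-u$ that we embed is mapped onto a bead. So $\phi(e)$ is a link and $\phi(x)$ is a terminal. The other terminal of its bead is at distance $3$. Hence every path of length at most $3$ from $x$ in $(G-u)-e$ is mapped into that bead.

We claim that the sets $S_e$ are pairwise disjoint. Suppose that $S_e$ meets $S_{e'}$, where $e'=y'x'$, and embed both entries. Then $\phi(x)$ and $\phi(x')$ are terminals of the same bead, and are joined inside it by the image of a walk from $x$ to $x'$. This walk has even length because $x,x'\in X$. So $\phi(x)=\phi(x')$. Each terminal meets just one link, so $e=e'$, proving the claim.

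Call an entry $e=yx$ {\it full} if $S_e$ contains no deficient vertex. In that case $\phi$ maps the three edges at each vertex of $S_e$ onto the three edges at its image. Working outwards from $x$, we see that $S_e$ spans a copy of $B$ with $x$ as a terminal. Its other terminal lies in $Y$, and the third edge $e^+$ at that terminal is again an entry.

The end of $e^+$ in $Y$ belongs to $S_e$. Therefore the map $e\mapsto e^+$ from full entries to entries is injective, and its image misses the $d_G(u)$ entries at $u$. Consequently at least $d_G(u)$ entries are not full. Their sets $S_e$ are disjoint and each contains a deficient vertex, as required.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

\begin{enumerate}
\item The lower limit in Theorem~\ref{thm:main} is also sharp when $r=1$. Join $t\ge5$ incidence graphs of a projective plane of order $d-1$ in a ring by single edges, choosing the ends so that the cycles around the ring are odd. The result is $2$-connected and $C_4$-free, has $\Theta(td^2)$ vertices, and has no odd cycle shorter than $t$. We have not determined the best constant $K$, even for $C_4$.

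\item The stability theorem for smooth families in \cite[Theorem 1.7]{JLM} was deduced from the statement corrected here, but its conclusion stands. One can use Theorem~\ref{thm:structure}(1) in its proof instead, at the cost of deleting $O(1)$ further vertices, which meet $O(n)$ edges.

\item In \cite[Section 6]{JLM}, the method of that paper is said to extend to families with a property called (P1): in $\F$-free graphs of minimum degree $\Omega(\ex(n,\F)/n)$, balls of bounded radius have linear size. Lemmas~\ref{lem:exF} and~\ref{lem:layers} show that (P1) can fail for a single graph with Tur\'an number $\Theta(n^{3/2})$. Indeed, (P1) would bound the diameter of $G_L$.

\item Theorem~\ref{thm:ES} plays the same role for Conjecture~\ref{conj:ES} as the well-known family $\{K_{1,2},2K_2\}$ does for the compactness conjecture of \cite{ES}: it shows that forests should be excluded. The conjecture remains open for families without forests. When $z(n,\F)=\Theta(n^\al)$ with $1<\al<2$, Corollary~\ref{cor:ES} gives its conclusion for slowly growing $k$. Theorem~\ref{thm:loglog} shows that, for fixed $k$, one cannot in general prove it by showing that large minimum degree forces bipartite-ness.
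\end{enumerate}

\end{document}
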